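\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bt}{\widetilde b}
\newcommand{\pt}{\widetilde\psi}

\begin{document}

\title{A Short Proof of the Uniform Convergence Rates for\\ Sieve Nonparametric Instrumental Variables Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the sup-norm upper bounds of Chen and Christensen (2013) for the sieve nonparametric instrumental variables (NPIV) estimator. A change of basis reduces the required matrix perturbation theory to a Neumann series, and one elementary martingale inequality handles heavy-tailed errors without truncation. This proves their general bound for weakly dependent data in full, with a slightly better rate. We also show that their rate theorem for i.i.d.\ data is false as printed: with more instruments than regressors, the estimator can be inconsistent in sup norm under its hypotheses. We prove that theorem in every case in which it is true. Its conclusion holds if and only if a single deterministic bias term is of the claimed order. This is automatic when the two sieve dimensions are equal, and it is assumed in the published version of their paper.
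\end{abstract}

\section{Introduction}

Many questions in applied economics concern a structural function $h_0$ in the equation
\begin{equation}\label{model}
 Y_{1i}=h_0(Y_{2i})+\epsilon_i,\qquad E[\epsilon_i|X_i]=0,
\end{equation}
where the regressor $Y_{2i}$ may be correlated with the error and $X_i$ is a vector of instruments. In terms of the operator $Th(x)=E[h(Y_2)|X=x]$, this NPIV model says that $Th_0=E[Y_1|X=\cdot\,]$. Since $T$ is unknown and typically compact, recovering $h_0$ is an ill-posed problem. The sieve estimator \citep{NP,AC,BCK} regularizes it by running two-stage least squares (2SLS) with $J$ basis functions of $Y_2$ as regressors and $K\geq J$ basis functions of $X$ as instruments.

Minimax rates in $L^2$ were found by \cite{HH} and \cite{CR}. The first sup-norm rates are due to \cite{CC13}, henceforth CC. Their Theorem 2.1 bounds the variance term under weak dependence. Their Theorem 3.1 adds a bias bound for i.i.d.\ data and states rates that match their minimax lower bounds. The NPIV results were later extended and published as \cite{CC18}. That paper is the closest earlier work, and its approach has been carried over to adaptive estimation \citep{CCK} and off-policy evaluation \citep{CQ}.

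CC's proofs draw on three matrix perturbation theorems \citep{Schmitt,DH,LLC}, a truncation argument combined with the martingale inequality of \cite{vdG}, the scalar and matrix Bernstein inequalities, and a modification of the localization argument of \cite{Huang03}. The published version follows the same perturbation and truncation scheme. Our proof rests on two observations.
\begin{enumerate}[(1)]
\item The estimator does not depend on the basis of the sieve. We choose the basis whose first-stage projections are orthonormal. The population 2SLS ``denominator'' is then the identity matrix, and its sample version is inverted by a Neumann series. Variance and bias are both controlled by one number, the largest length $\kappa$ of the new basis vector.
\item The inequality $x\leq\log(1+x+x^2)+|x|^{2+\delta}$ bounds a heavy-tailed martingale by the logarithm of a mean-one product plus two remainders. Markov's inequality then gives the required maximal inequality, with no truncation or recentering.
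\end{enumerate}
The general bound uses no outside result. For the i.i.d.\ rates we also use the standard approximation order of splines and wavelets, and one application of the matrix Bernstein inequality.

One qualification is needed. \emph{CC's Theorem 3.1 can fail when $K>J$, so it cannot be proved exactly as printed.} Its proof relies on their Lemma C.1, which asserts that a certain orthogonal projection is bounded in sup norm. We construct a model that satisfies all the hypotheses and contradicts both the lemma and the theorem. Under those same hypotheses, we prove that CC's conclusion is equivalent to the deterministic condition (\ref{bias}) below. The condition holds when $K=J$, and more generally whenever the assertion of Lemma C.1 is correct. \citet[Assumption 4(iii)]{CC18} impose a form of it directly, so the published theorem is unaffected. We know of no earlier counterexample. CC's minimax lower bounds are also unaffected, and we do not reprove them.

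Our tools have precedents. The norm in which our basis is orthonormal is a projected version of the weak norm of \cite{AC}, used on sieve spaces by \cite{CP}. Products of quadratic factors were used for heavy-tailed mean estimation by \cite{Catoni}, and in martingale form by \cite{WR}. The resulting inequality is of the type introduced by \cite{FN}; see \cite{Chang} for maximal inequalities for independent heavy-tailed vectors. We discretize the supremum with a norming set, as is common in approximation theory \citep{JSW}. Sup-norm rates for series least squares, without endogeneity, are treated by \cite{BCCK}, \cite{CC15} and, by a different method, \cite{Peng}.

Section \ref{s2} introduces the change of basis and states the general bound. Section \ref{s3} gives the rates for i.i.d.\ data and the counterexample. Section \ref{s4} states the two probability inequalities. The appendices list the facts about sieves that we use and give the proofs.

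\paragraph{Notation:} For vectors and matrices, $\|\cdot\|$ is the Euclidean or spectral norm. For functions, $\|\cdot\|_\infty$ is the supremum over the support and $\|\cdot\|_2$ is the $L^2$ norm under the distribution of the argument. We write $a\lesssim b$ if $a\leq Cb$ for all large $n$, with $C$ independent of $n,J,K$, and $a\asymp b$ if also $b\lesssim a$. The abbreviation ``wpa1'' stands for ``with probability approaching one''. The average of $\xi_1,\ldots,\xi_n$ is $\bar\xi$.

\section{Sup-norm rates for sieve NPIV estimators}\label{s2}

\subsection{The estimator and a change of basis}

Let $\psi^J(y)\in\mathbb R^J$ and $b^K(x)\in\mathbb R^K$ be vectors of basis functions, with linear spans $\Psi_J$ and $B_K$. Let $\Psi$ and $B$ be the matrices with rows $\psi^J(Y_{2i})'$ and $b^K(X_i)'$, and let $Y=(Y_{11},\ldots,Y_{1n})'$. The estimator is
\[
 \widehat h(y)=\psi^J(y)'[\Psi'B(B'B)^-B'\Psi]^-\Psi'B(B'B)^-B'Y ,
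\]
where $^-$ is the Moore--Penrose inverse. For a function $h$, define $P_nh$ by the same formula with $h(Y_{2i})$ in place of $Y_{1i}$.

Let $\pt=E[\psi^J\psi^{J\prime}]^{-1/2}\psi^J$ and $\bt=E[b^Kb^{K\prime}]^{-1/2}b^K$ be the orthonormalized bases, and put
\[
 S=E[\pt(Y_2)\bt(X)'],\qquad
 \widehat S=\frac1n\sum_{i=1}^n\pt(Y_{2i})\bt(X_i)',\qquad
 \widehat G=\frac1n\sum_{i=1}^n\bt(X_i)\bt(X_i)' .
\]
Write $\Pi_K$ for the $L^2(X)$ projection onto $B_K$, so that $\Pi_KTh=\bt'E[\bt(X)h(Y_2)]$. As in CC, ill-posedness is measured by
\[
 \sigma_{JK}=\inf_{h\in\Psi_J\setminus\{0\}}\frac{\|\Pi_KTh\|_2}{\|h\|_2}=\lambda_{\min}(SS')^{1/2}\leq1,\qquad
 \sigma_{\infty,JK}=\inf_{h\in\Psi_J\setminus\{0\}}\frac{\|\Pi_KTh\|_\infty}{\|h\|_\infty}.
\]
We assume throughout that $\sigma_{JK}>0$. The sampling error in the design is measured by
\[
 \eta_n=\sigma_{JK}^{-1}\big(\|\widehat G-I_K\|+\|\widehat S-S\|\big).
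\]

Now change the basis of $\Psi_J$. Define
\[
 \phi=(SS')^{-1/2}\pt,\qquad R=(SS')^{-1/2}S,\qquad \widehat R=(SS')^{-1/2}\widehat S,\qquad \kappa=\sup_y\|\phi(y)\| .
\]
The point of this choice is that
\begin{equation}\label{iso}
 RR'=I_J\qquad\text{and}\qquad \Pi_KT(\phi'c)=\bt'R'c\quad\text{for all }c\in\mathbb R^J .
\end{equation}
Put $\widehat A=(\widehat R\widehat G^{-1}\widehat R')^{-1}\widehat R\widehat G^{-1}$. Whenever these inverses exist, invariance of 2SLS under changes of basis gives
\begin{equation}\label{rep}
 \widehat h=\phi'\widehat A\,\frac1n\sum_{i=1}^n\bt(X_i)Y_{1i},\qquad
 P_nh=\phi'\widehat A\,\frac1n\sum_{i=1}^n\bt(X_i)h(Y_{2i}).
\end{equation}
The population counterpart of $P_nh$ is
\[
 Qh=\phi'R\,E[\bt(X)h(Y_2)]=\arg\min_{g\in\Psi_J}\|\Pi_KT(h-g)\|_2 .
\]
Since $\widehat A\widehat R'=RR'=I_J$, both $P_n$ and $Q$ leave every element of $\Psi_J$ fixed.

\subsection{A general bound under weak dependence}

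Let $\mathcal F_{i-1}$ be the $\sigma$-field generated by $X_i$ and $\{(X_l,\epsilon_l):l<i\}$.

\begin{assumption}\label{a1}
(i) The sequence $(X_i,Y_{1i},Y_{2i})$ is strictly stationary; (ii) the support of $Y_2$ is $[0,1]^d$.
\end{assumption}

\begin{assumption}\label{a2}
(i) $E[\epsilon_i|\mathcal F_{i-1}]=0$; (ii) $E[\epsilon_i^2|\mathcal F_{i-1}]$ is bounded above by a constant; (iii) there is $\delta>0$ with $E|\epsilon_i|^{2+\delta}<\infty$.
\end{assumption}

\begin{assumption}\label{a3}
(i) $\sup_y\|\psi^J(y)\|\lesssim\sqrt J$, and there are $\alpha,\omega>0$ such that $\|\psi^J(y)-\psi^J(z)\|\lesssim J^\alpha\|y-z\|^\omega$ uniformly in $y,z$; (ii) $\lambda_{\min}(E[\psi^J\psi^{J\prime}])$ is bounded away from zero.
\end{assumption}

\begin{assumption}\label{a4}
(i) $\sup_x\|b^K(x)\|\lesssim\sqrt K$; (ii) $\lambda_{\min}(E[b^Kb^{K\prime}])$ is bounded away from zero.
\end{assumption}

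These are CC's Assumptions 1--4 with the parts we do not need removed. Assumption \ref{a3}(i) spells out their H\"older condition: the polynomial bound on the H\"older constant is used, with $\omega=1$, in the first step of their proof. By part (ii) of Assumptions \ref{a3} and \ref{a4}, the bounds in part (i) also hold for $\pt$ and $\bt$.

The first lemma is deterministic and contains all the linear algebra.

\begin{lemma}\label{l1}
Under Assumptions \ref{a3} and \ref{a4}:
\begin{enumerate}[(i)]
\item $\kappa\lesssim\sqrt J\,\sigma_{JK}^{-1}$ and $\kappa\lesssim\sqrt K\,\sigma_{\infty,JK}^{-1}$.
\item There are absolute constants $c,C>0$ such that, if $\eta_n\leq c$, then $\widehat A$ exists and $\|\widehat A-R\|\leq C\eta_n$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and that $n,J,K\to\infty$ with
\begin{enumerate}[(i)]
\item $J\leq K\lesssim(n/\log n)^{\delta/(2+\delta)}$;
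\item $\eta_n=o_p(1)$ and $\eta_n=O_p(\sqrt{(\log n)/K})$.
\end{enumerate}
Then $\|\widehat h-P_nh_0\|_\infty=O_p(\kappa\sqrt{(\log n)/n})$. In particular,
\[
 \|\widehat h-h_0\|_\infty\leq\|h_0-P_nh_0\|_\infty+O_p\Big(\sigma_{JK}^{-1}\sqrt{J(\log n)/n}\Big).
\]
\end{theorem}

This contains CC's Theorem 2.1, which has $K$ in place of $J$ in the bound and also requires $\sigma_{JK}^{-1}\sqrt{K(\log n)/n}\lesssim1$. Taking $Y_2=X$ and $\psi^J=b^K$ gives their variance bound for series least squares. The theorem is the case $\xi_i=\bt(X_i)\epsilon_i$ of the following lemma, which we will use again for the bias.

\begin{lemma}\label{l2}
Suppose that Assumptions \ref{a1}, \ref{a3}, \ref{a4} and conditions (i)--(ii) of Theorem \ref{t1} hold. For each $n$, let $\xi_1,\ldots,\xi_n\in\mathbb R^K$ be martingale differences for a filtration $(\mathcal G_i)$, with
\begin{equation}\label{mom}
 \Big\|\sum_{i=1}^nE[\xi_i\xi_i'|\mathcal G_{i-1}]\Big\|=O_p(n),\qquad
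 \max_iE\|\xi_i\|^{2+\delta}\lesssim K^{1+\delta/2}.
\end{equation}
Then $\|\phi'\widehat A\bar\xi\|_\infty=O_p(\kappa\sqrt{(\log n)/n})$.
\end{lemma}

\section{Optimal sup-norm rates with i.i.d.\ data}\label{s3}

\subsection{Upper bounds}

\begin{assumption}\label{a5}
(i) $h_0$ lies in the H\"older--Zygmund space $B^p_{\infty,\infty}([0,1]^d)$, where $p\geq d/2$; (ii) $\Psi_J$ is a tensor-product B-spline or wavelet sieve of smoothness $\gamma>p$.
\end{assumption}

Under this assumption we may fix $\pi_Jh_0\in\Psi_J$ such that the residual $r_J=h_0-\pi_Jh_0$ satisfies $\|r_J\|_\infty\lesssim J^{-p/d}$ (see Appendix \ref{sieves}). The last assumption is CC's stability condition, their Assumption 7(ii).

\begin{assumption}\label{a6}
$\sigma_{\infty,JK}^{-1}\|\Pi_KTr_J\|_\infty\lesssim\|r_J\|_\infty$.
\end{assumption}

The rate asserted in CC's Theorem 3.1 is
\[
 \rho_n=J^{-p/d}+\sigma_{JK}^{-1}\sqrt{K(\log n)/n}.
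\]
Every hypothesis of the next result is among the hypotheses of that theorem.

\begin{theorem}\label{t2}
Suppose that Assumptions \ref{a1}--\ref{a6} hold, that the pairs $(X_i,Y_{2i})$ are i.i.d., and that $n,J,K\to\infty$ with
\begin{equation}\label{growth}
 J\leq K\lesssim(n/\log n)^{\delta/(2+\delta)},\qquad \sigma_{JK}^{-1}K\sqrt{(\log n)/n}\lesssim1 .
\end{equation}
Then $\|\widehat h-Qh_0\|_\infty=O_p(\rho_n)$. Consequently, $\|\widehat h-h_0\|_\infty=O_p(\rho_n)$ if and only if
\begin{equation}\label{bias}
 \|Qr_J\|_\infty\lesssim\rho_n .
\end{equation}
Condition (\ref{bias}) holds if $K=J$. More generally, it holds if the $L^2(X)$ orthogonal projection $\Lambda$ onto $\Pi_KT\Psi_J$ satisfies $\|\Lambda g\|_\infty\lesssim\|g\|_\infty$ uniformly in $g\in B_K$.
\end{theorem}

\begin{corollary}\label{c1}
Suppose that Assumptions \ref{a1}--\ref{a6} hold, that the pairs $(X_i,Y_{2i})$ are i.i.d., and that $J\leq K$. Suppose also that $K=J$ or, more generally, that (\ref{bias}) holds. Let $\varsigma>0$.
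\begin{enumerate}[(1)]
\item Mildly ill-posed case, $\sigma_{JK}^{-1}\lesssim J^{\varsigma/d}$. If $\delta\geq d/(p+\varsigma)$ and $J\asymp K\asymp(n/\log n)^{d/(2(p+\varsigma)+d)}$, then
\[
 \|\widehat h-h_0\|_\infty=O_p\big((n/\log n)^{-p/(2(p+\varsigma)+d)}\big).
\]
\item Severely ill-posed case, $\sigma_{JK}^{-1}\lesssim\exp(\frac12J^{\varsigma/d})$. If $J\asymp K\asymp(\log n)^{d/\varsigma}$ and $J\leq c(\log n)^{d/\varsigma}$ for some $c<1$, then
\[
 \|\widehat h-h_0\|_\infty=O_p\big((\log n)^{-p/\varsigma}\big).
\]
\end{enumerate}
\end{corollary}

These rates agree with the minimax lower bounds in Section 3.2 of CC.

\begin{remark}\label{rL2}\normalfont
The proof that $\|\widehat h-Qh_0\|_\infty=O_p(\rho_n)$ uses Assumption \ref{a6} only to obtain $\kappa K^{-1/2}\|\Pi_KTr_J\|_2\lesssim J^{-p/d}$. By the first bound in Lemma \ref{l1}(i), the $L^2$ stability condition $\sigma_{JK}^{-1}\|\Pi_KTr_J\|_2\lesssim J^{-p/d}$ serves equally well. \cite{CC18} impose a stability condition of this kind together with $\|Qr_J\|_\infty\lesssim\|r_J\|_\infty$. The same proof therefore gives both rates in Corollary \ref{c1} under the bias conditions of the published version.
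\end{remark}

\subsection{A counterexample with more instruments than regressors}

Condition (\ref{bias}) does not follow from the other hypotheses.

\begin{theorem}\label{t3}
Let $d=1$ and $p\geq1/2$. Let $\Psi_J$ and $B_K$ be wavelet sieves of regularity $\gamma>p$, with $K=2J$ and $J\asymp(n/\log n)^{1/(2p+5)}$. There is an i.i.d.\ model (\ref{model}) with the following properties.
\begin{enumerate}[(i)]
\item $X$ and $Y_2$ are uniform on $[0,1]$, $T$ is compact and injective on $L^2$ and on $L^\infty$, and $1\leq E[\epsilon^2|X]\leq2$.
\item Assumptions \ref{a1}--\ref{a6} and (\ref{growth}) hold for every $\delta\geq1$, with $\sigma_{JK}^{-1}\lesssim J^2$ and $\rho_n\asymp J^{-p}$.
\item For some $c_1>0$, $\|\widehat h-h_0\|_\infty\geq c_1J^{1/2-p}$ wpa1.
\end{enumerate}
\end{theorem}

By (i) and (ii), the model meets all the hypotheses of CC's Theorem 3.1, including those of its part (1) with $\varsigma=2$. By (iii), the error exceeds the asserted rate by a factor $\sqrt J$. For $p=1/2$ the estimator is not even consistent in sup norm. The reason is that $T$ sends a narrow spike to the sum of that spike and a widely spread function. The second stage then fits a spread-out residual with a multiple of the spike, which is harmless in $L^2$ but not in sup norm.

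\begin{remark}\normalfont
This is the worst that can happen. Lemma \ref{l1}(i) and Assumption \ref{a6} give $\|Qr_J\|_\infty\leq\kappa\|\Pi_KTr_J\|_2\lesssim\sqrt KJ^{-p/d}$. Hence the hypotheses of Theorem \ref{t2} always imply $\|\widehat h-h_0\|_\infty=O_p(\sqrt KJ^{-p/d}+\rho_n)$.
\end{remark}

\section{Useful results on martingales and random matrices}\label{s4}

\subsection{A maximal inequality without truncation}

\begin{lemma}\label{lmax}
Let $\xi_1,\ldots,\xi_n\in\mathbb R^K$ be square-integrable martingale differences for a filtration $(\mathcal G_i)$, and put $\Omega=\sum_iE[\xi_i\xi_i'|\mathcal G_{i-1}]$. Let $\mathcal A$ be a fixed set of $N$ vectors in the unit ball of $\mathbb R^K$. For any $\lambda,t>0$ and $q\geq1$, with probability at least $1-Ne^{-t}$,
\[
 \lambda\max_{a\in\mathcal A}\sum_{i=1}^na'\xi_i\;\leq\;t+\lambda^2\|\Omega\|+\lambda^q\sum_{i=1}^n\|\xi_i\|^q .
\]
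\end{lemma}

\subsection{Convergence of the sample design matrices}

The only probability inequality that we quote is the following. It is not needed for Theorem \ref{t1}.

\begin{theorem}[{\citealp[Theorem 1.4]{Tropp}}]\label{tropp}
Let $\Xi_1,\ldots,\Xi_n$ be independent symmetric $k\times k$ random matrices with mean zero, $\|\Xi_i\|\leq M$ and $\|\sum_iE[\Xi_i^2]\|\leq s^2$. For every $t>0$,
\[
 \mathbb P\Big(\Big\|\sum_i\Xi_i\Big\|\geq t\Big)\leq2k\exp\Big(-\frac{t^2/2}{s^2+Mt/3}\Big).
\]
\end{theorem}

\begin{corollary}\label{cmat}
Suppose that Assumptions \ref{a3} and \ref{a4} hold, the pairs $(X_i,Y_{2i})$ are i.i.d., $J\leq K$, and $K(\log n)/n\to0$. Then $\eta_n=O_p(\sigma_{JK}^{-1}\sqrt{K(\log n)/n})$.
\end{corollary}

\appendix

\section{Facts about spline and wavelet sieves}\label{sieves}

\paragraph{Approximation.} Let $\Psi_J$ be a tensor-product wavelet sieve, or a tensor-product B-spline sieve with bounded mesh ratio, of smoothness $\gamma>p$. Every $h_0\in B^p_{\infty,\infty}([0,1]^d)$ satisfies $\inf_{h\in\Psi_J}\|h_0-h\|_\infty\lesssim J^{-p/d}$; see, e.g., \cite{Huang98} and \cite{Triebel}. Theorem \ref{t2} uses Assumption \ref{a5} only through this bound.

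\paragraph{Wavelets on the interval.} The following facts are used only in the counterexample; see \cite{CDV} and \citet[Section 4.3]{GN}. Given $\gamma$, there are an integer $L\geq1$, a space $V_L$ of dimension $2^L$ that contains the constants, and an orthonormal basis $\{e_{lk}:l\geq L,\ 1\leq k\leq2^l\}$ of its orthogonal complement in $L^2[0,1]$. All these functions are $\gamma$ times continuously differentiable. The sieve of dimension $2^j$ is $V_j=V_L\oplus\mathrm{span}\{e_{lk}:l<j\}$, and it satisfies Assumptions \ref{a3} and \ref{a4} under the uniform distribution. Moreover:
\begin{enumerate}[(W1)]
\item The support of $e_{lk}$ has length $\lesssim2^{-l}$, and $\sup_y\sum_k|e_{lk}(y)|\lesssim2^{l/2}$.
\item If $0<p<\gamma$ and $|c_{lk}|\lesssim2^{-l(p+1/2)}$, then $\sum_{l,k}c_{lk}e_{lk}\in B^p_{\infty,\infty}([0,1])$.
\end{enumerate}
For $l\geq L$, let $\Delta_l$ be the orthogonal projection onto $\mathrm{span}\{e_{lk}:1\leq k\leq2^l\}$. Let $\Delta_{L-1}$ be the orthogonal projection onto the mean-zero functions in $V_L$. By (W1), $\|e_{lk}\|_\infty\asymp2^{l/2}$, each $\Delta_l$ has a continuous kernel $\Delta_l(x,y)=O(2^l)$, and $\|\Delta_lg\|_\infty\lesssim\|g\|_\infty$ uniformly in $l$.

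\section{Proofs}

\subsection{Proofs for Section \ref{s2}}

\begin{proof}[Proof of Lemma \ref{l1}]
(i) First, $\|\phi(y)\|\leq\sigma_{JK}^{-1}\|\pt(y)\|\lesssim\sqrt J\,\sigma_{JK}^{-1}$. Second, for a unit vector $c$ we have $\|R'c\|=1$, so (\ref{iso}) gives
\[
 \|\phi'c\|_\infty\leq\sigma_{\infty,JK}^{-1}\|\bt'R'c\|_\infty\lesssim\sqrt K\,\sigma_{\infty,JK}^{-1}.
\]
Take the supremum over $c$.

(ii) We have $\|R\|=1$, $\|\widehat R-R\|\leq\eta_n$ and $\|\widehat G-I_K\|\leq\eta_n$. Write $O(\eta_n)$ for a matrix whose norm is at most an absolute constant times $\eta_n$. For small $\eta_n$, the Neumann series gives $\widehat G^{-1}=I_K+O(\eta_n)$. Hence $\widehat R\widehat G^{-1}=R+O(\eta_n)$ and, because $RR'=I_J$, $\widehat R\widehat G^{-1}\widehat R'=I_J+O(\eta_n)$. Therefore
\[
 \widehat A=(I_J+O(\eta_n))^{-1}(R+O(\eta_n))=R+O(\eta_n).
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
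Put $\lambda=\sqrt{(\log n)/n}$ and write $\phi'\widehat A\bar\xi=\phi'(\widehat A-R)\bar\xi+\phi'R\bar\xi$.

Martingale differences are orthogonal, so (\ref{mom}) and Jensen's inequality give $E\|\bar\xi\|^2\lesssim K/n$. By Lemma \ref{l1}(ii) and condition (ii), $\widehat A$ exists wpa1 and
\[
 \|\phi'(\widehat A-R)\bar\xi\|_\infty\leq\kappa\|\widehat A-R\|\,\|\bar\xi\|
 =\kappa\,O_p\big(\sqrt{(\log n)/K}\big)\,O_p\big(\sqrt{K/n}\big)=O_p(\kappa\lambda).
\]

For the other term, note that any $h=\pt'c\in\Psi_J$ has $\|c\|=\|h\|_2\leq\|h\|_\infty$. By Assumption \ref{a3}, $|h(y)-h(z)|\leq CJ^\alpha\|y-z\|^\omega\|h\|_\infty$. Take a regular grid $\mathcal Z\subset[0,1]^d$ of $O(J^{d\alpha/\omega})$ points such that every $y$ has some $z\in\mathcal Z$ with $CJ^\alpha\|y-z\|^\omega\leq1/2$. Then $\|h\|_\infty\leq2\max_{z\in\mathcal Z}|h(z)|$ for all $h\in\Psi_J$. In particular,
\[
 \|\phi'R\bar\xi\|_\infty\leq2\kappa\max_{a\in\mathcal A}a'\bar\xi,\qquad
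 \mathcal A=\{\pm R'\phi(z)/\kappa:z\in\mathcal Z\}.
\]
The set $\mathcal A$ lies in the unit ball, and its cardinality $N$ satisfies $\log N\lesssim\log n$. Apply Lemma \ref{lmax} with $t=\log(nN)$ and $q=2+\delta$. By (\ref{mom}) and condition (i),
\[
 \lambda^2\|\Omega\|=O_p(\log n),\qquad
 E\Big[\lambda^q\sum_i\|\xi_i\|^q\Big]\lesssim n\Big(\frac{K\log n}n\Big)^{1+\delta/2}\lesssim\log n .
\]
All three terms in Lemma \ref{lmax} are thus $O_p(\log n)$. Dividing by $n\lambda$ gives $\max_{a\in\mathcal A}a'\bar\xi=O_p(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By (\ref{rep}), wpa1 $\widehat h-P_nh_0=\phi'\widehat A\bar\xi$ with $\xi_i=\bt(X_i)\epsilon_i$. These are martingale differences for $(\mathcal F_i)$. By Assumptions \ref{a2} and \ref{a4}, $\|\sum_iE[\xi_i\xi_i'|\mathcal F_{i-1}]\|\lesssim n\|\widehat G\|=O_p(n)$ and $E\|\xi_i\|^{2+\delta}\lesssim K^{1+\delta/2}$. Apply Lemma \ref{l2}, and then the first bound in Lemma \ref{l1}(i).
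\end{proof}

\subsection{Proofs for Section \ref{s3}}

\begin{proof}[Proof of Theorem \ref{t2}]
Corollary \ref{cmat} and (\ref{growth}) give $\eta_n=O_p(K^{-1/2})$, so the conditions of Theorem \ref{t1} hold. Put
\[
 m=E[\bt(X)r_J(Y_2)],\qquad \xi_i=\bt(X_i)r_J(Y_{2i})-m .
\]
Then $\Pi_KTr_J=\bt'm$ and $Qr_J=\phi'Rm$. Because $P_n$ and $Q$ fix $\pi_Jh_0$, we have wpa1
\[
 \widehat h-Qh_0=(\widehat h-P_nh_0)+\phi'\widehat A\bar\xi+\phi'(\widehat A-R)m .
\]
The $\xi_i$ are i.i.d.\ with mean zero, $\|E[\xi_i\xi_i']\|\leq\|r_J\|_\infty^2\lesssim1$ and $\|\xi_i\|\lesssim\sqrt K$. By Theorem \ref{t1} and Lemma \ref{l2}, the first two terms have sup norm $O_p(\kappa\sqrt{(\log n)/n})=O_p(\rho_n)$. By Lemma \ref{l1}(ii), the third has sup norm $O_p(\kappa K^{-1/2}\|m\|)$. The second bound in Lemma \ref{l1}(i) and Assumption \ref{a6} give
\[
 \kappa K^{-1/2}\|m\|=\kappa K^{-1/2}\|\Pi_KTr_J\|_2\lesssim\sigma_{\infty,JK}^{-1}\|\Pi_KTr_J\|_\infty\lesssim J^{-p/d}.
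\]
This proves that $\|\widehat h-Qh_0\|_\infty=O_p(\rho_n)$.

The equivalence follows because $Qh_0-h_0=Qr_J-r_J$ is deterministic and $\|r_J\|_\infty\lesssim\rho_n$. Finally, by its least squares characterization, $Q$ satisfies $\Pi_KTQr_J=\Lambda\Pi_KTr_J$. If $\Lambda$ is bounded in sup norm on $B_K$, then
\[
 \|Qr_J\|_\infty\leq\sigma_{\infty,JK}^{-1}\|\Lambda\Pi_KTr_J\|_\infty\lesssim\|r_J\|_\infty
\]
by Assumption \ref{a6}. If $K=J$, the $J$-dimensional space $\Pi_KT\Psi_J$ is all of $B_K$, so $\Lambda$ is the identity on $B_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
It suffices to check (\ref{growth}) and $\rho_n\asymp J^{-p/d}$.

(1) The inequality $\delta\geq d/(p+\varsigma)$ is equivalent to $d/(2(p+\varsigma)+d)\leq\delta/(2+\delta)$, which gives the first part of (\ref{growth}). Also $\sigma_{JK}^{-1}\sqrt{K(\log n)/n}\lesssim J^{-p/d}$. Multiplying by $\sqrt K$ and using $p\geq d/2$ gives the second part.

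(2) Here $\sigma_{JK}^{-1}\lesssim n^{\theta/2}$ with $\theta=c^{\varsigma/d}<1$, while $J$ and $K$ grow logarithmically. So $\sigma_{JK}^{-1}K\sqrt{(\log n)/n}$ decays polynomially in $n$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\textbf{The model.} We use the notation of Appendix \ref{sieves} and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[0,1]$. For $l\geq L$, define a spike and a spread-out function by
\[
 u_l=e_{l1},\qquad w_l=(2^l-1)^{-1/2}\sum_{k=2}^{2^l}e_{lk}.
\]
Together these functions form an orthonormal system. By (W1), $\|u_l\|_\infty\asymp2^{l/2}$ and $\|w_l\|_\infty\lesssim1$. Put $\mu_l=c\,4^{-l}$ with $0<c\leq1$, and
\[
 f(x,y)=1+\sum_{l\geq L-1}\mu_l\Delta_l(x,y)+\sum_{l\geq L}\mu_lw_{l+1}(x)u_l(y).
\]
Both series converge uniformly, so $f$ is continuous, and $f\geq1/2$ if $c$ is small enough. Every term after the first integrates to zero in each variable. Thus $f$ is a density with uniform marginals, and we take it as the density of $(X,Y_2)$. Then $T=(I+F)D$, where
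\[
 Dh=\langle h,1\rangle+\sum_{l\geq L-1}\mu_l\Delta_lh,\qquad Fh=\sum_{l\geq L}\langle h,u_l\rangle w_{l+1}.
\]
On $L^2$ we have $\|F\|=1$ and $F^2=0$, so $(I+F)^{-1}=I-F$. As $D$ is injective, so is $T$. It is compact on $L^2$ and on $L^\infty$ because its kernel is continuous.

Let $h_0=\sum_{l\geq L}2^{-lp}w_l$, which lies in $B^p_{\infty,\infty}$ by (W2). Let $\epsilon=Y_2-E[Y_2|X]+\nu$, where $\nu$ is standard normal and independent of $(X,Y_2)$. This gives (i) and Assumptions \ref{a1}--\ref{a5}.

\textbf{Ill-posedness and stability.} Write $J=2^j$ with $j>L$, so that $\Psi_J=V_j$ and $B_K=V_{j+1}$. We have $TV_j=(I+F)V_j\subset V_{j+1}$. For $h\in V_j$, the function $g=\Pi_KTh$ therefore equals $Th$, and
\[
 h=\langle g,1\rangle+\sum_{l=L-1}^{j-1}\mu_l^{-1}\Delta_l(I-F)g .
\]
By orthogonality, $\|h\|_2\lesssim J^2\|g\|_2$. Each $\Delta_lFg$ is either zero or $\langle g,u_{l-1}\rangle w_l$, so $\|\Delta_l(I-F)g\|_\infty\lesssim\|g\|_\infty$. Summing over $l$ gives $\|h\|_\infty\lesssim J^2\|g\|_\infty$. Thus
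\[
 \sigma_{JK}^{-1}\lesssim J^2,\qquad\sigma_{\infty,JK}^{-1}\lesssim J^2 .
\]
Take $\pi_Jh_0$ to be the orthogonal projection of $h_0$ onto $V_j$. Then $r_J=\sum_{l\geq j}2^{-lp}w_l$, and $J^{-p}\leq\|r_J\|_2\leq\|r_J\|_\infty\lesssim J^{-p}$. Since $Tw_l=\mu_lw_l$,
\[
 \Pi_KTr_J=\mu_jJ^{-p}w_j .
\]
This has sup norm $O(J^{-2-p})$, so Assumption \ref{a6} holds. The rest of (ii) is the calculation in the proof of Corollary \ref{c1}(1) with $\varsigma=2$.

\textbf{The bias.} For every $g\in V_j$,
\[
 \langle(I+F)g,\,w_j-u_{j-1}\rangle=\langle Fg,w_j\rangle-\langle g,u_{j-1}\rangle=0 .
\]
So $w_j-u_{j-1}$ is orthogonal to $TV_j$. On the other hand, $w_j+u_{j-1}=Tu_{j-1}/\mu_{j-1}$ belongs to $TV_j$. It follows that
\[
 \Lambda w_j=\tfrac12(w_j+u_{j-1}).
\]
The right side has sup norm of order $\sqrt J$ although $w_j$ is bounded, which contradicts CC's Lemma C.1. From $TQr_J=\Lambda\Pi_KTr_J$ and the injectivity of $T$ we get
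\[
 Qr_J=\frac{\mu_j}{2\mu_{j-1}}J^{-p}u_{j-1}=\tfrac18J^{-p}u_{j-1},\qquad\text{so}\qquad\|Qr_J\|_\infty\asymp J^{1/2-p}.
\]
By Theorem \ref{t2},
\[
 \|\widehat h-h_0\|_\infty\geq\|Qr_J\|_\infty-\|r_J\|_\infty-\|\widehat h-Qh_0\|_\infty=\|Qr_J\|_\infty-O_p(J^{-p}),
\]
which proves (iii).
\end{proof}

\subsection{Proofs for Section \ref{s4}}

\begin{proof}[Proof of Lemma \ref{lmax}]
For every real $x$, we have $1+x+x^2>0$ and
\begin{equation}\label{scalar}
 x\leq\log(1+x+x^2)+|x|^q .
\end{equation}
Indeed, $e^x\leq1+x+x^2$ when $x\leq1$, and $x\leq x^q$ when $x>1$. Fix $a\in\mathcal A$, and put $x_i=\lambda a'\xi_i$ and $s_i=E[x_i^2|\mathcal G_{i-1}]$. Each factor of
\[
 U_a=\prod_{i=1}^n\frac{1+x_i+x_i^2}{1+s_i}
\]
is positive and has conditional mean one, so $E[U_a]=1$. Summing (\ref{scalar}) and using $\log(1+s_i)\leq s_i$ gives
\[
 \sum_ix_i\leq\log U_a+\sum_is_i+\sum_i|x_i|^q\leq\log U_a+\lambda^2\|\Omega\|+\lambda^q\sum_i\|\xi_i\|^q .
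\]
By Markov's inequality, $\mathbb P(\max_{a\in\mathcal A}\log U_a>t)\leq Ne^{-t}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmat}]
Stack $\bt(X_i)$ and $\pt(Y_{2i})$ into a vector $v_i$, so that $\|v_i\|^2\leq CK$. The matrix $\Sigma=E[v_iv_i']$ is positive semidefinite with two identity blocks on its diagonal, so $\|\Sigma\|\leq2$. For $\Xi_i=v_iv_i'-\Sigma$ we have $\|\Xi_i\|\leq CK$ and $\|E[\Xi_i^2]\|\leq\|E[\|v_i\|^2v_iv_i']\|\leq2CK$. Apply Theorem \ref{tropp} with $t=C_1\sqrt{nK\log n}$, which is $o(n)$. For a large constant $C_1$ it gives $\|\bar\Xi\|\leq C_1\sqrt{K(\log n)/n}$ wpa1. Both $\widehat G-I_K$ and $\widehat S-S$ are blocks of $\bar\Xi$.
\end{proof}

\end{document}
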